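\documentclass[prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Anisotropic Loop Quantum Cosmology with a deformed photon gas:\\ a global bounce theorem and a sharp criterion for isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ye, Harko and Liang found numerically that a flat isotropic Universe filled with one of three deformed photon gases bounces in effective Loop Quantum Cosmology. We treat analytically every deformed photon gas whose partition function exists at all temperatures, in all diagonal Bianchi models of class A, including the Mixmaster Universe. Outside type IX, every classically contracting solution bounces, returns to infinite volume and is causally geodesically complete, however large its anisotropy. In type IX the bounce occurs whenever the radiation outweighs the isotropic part of the curvature. We then bound shear and anisotropic curvature through the bounce by the square of the entropy density, with an optimal leading constant. As a consequence, in the limit of large critical density the bounce is isotropic for all classical data if and only if the density $N(E)$ of photon modes below the energy $E$ satisfies $N(E)/E\to0$. The three gases meet this condition at the fastest possible rate. For two of them this becomes visible only after restoring a previously discarded term in the pressure, which changes the equation of state parameter at the bounce from $0.19$ and $0.13$ to more than $100$.
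\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Loop Quantum Cosmology (LQC) the Big Bang of the isotropic models is replaced by a bounce at a critical density $\rho_{max}$ of Planckian size \cite{AS}. Every bouncing scenario must also deal with the instability of the contraction that precedes the bounce. The shear energy grows as $a^{-6}$, faster than the density of ordinary radiation. A generic homogeneous Universe therefore enters the Planck regime in a strongly anisotropic state, possibly after chaotic Mixmaster oscillations \cite{Misner,BKL}. In general relativity the instability is removed by matter with $w=p/\rho>1$ \cite{EWST,Lidsey}. Such matter is usually modelled by an ekpyrotic scalar field or by a postulated nonlinear equation of state \cite{BB}.

Less is known in anisotropic LQC. The effective Bianchi I and IX spacetimes have no strong singularities at finite proper time \cite{Singh,SS}, but this does not show that a solution bounces and becomes classical again. For type I, Chiou and Vandersloot \cite{CV} found that the shear parameter is preserved across the bounce, and Linsefors and Barrau \cite{LB} derived an exact Friedmann equation. The latter also found regions of phase space with no classical limit, and left open whether spatial curvature allows transitions between regions. For type IX, Wilson-Ewing \cite{WE} obtained transition rules by assuming that the curvature is negligible during the bounce. Isotropization in types I and IX was studied numerically by Brown, McNamara, Saini and Singh \cite{BMSS}. They found that an ekpyrotic field usually reduces the anisotropy over a sequence of bounces, although one bounce may not suffice.

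Quantum spacetime effects may also deform the dispersion relation of the radiation itself. Alexander and Magueijo \cite{AM} observed that $w$ can then grow logarithmically with the density. Gases with finitely many microstates arise from curved momentum spaces as well \cite{Gorji}. Ye, Harko and Liang \cite{YHL} combined these ideas with LQC. They approximated the equations of state of three deformed photon gases, integrated the flat isotropic equations numerically, and obtained a bounce in each case.

Our goal is to determine what a general deformed photon gas does to the bounce when isotropy and spatial flatness are not assumed. There are three results. Theorem~\ref{T1} establishes the bounce with no restriction on the size of the anisotropy. Theorem~\ref{T2} controls the anisotropy by the entropy through the whole quantum regime, uniformly in the number of Mixmaster oscillations. Theorem~\ref{T3} identifies exactly which gases make the bounce isotropic. To our knowledge, none of the three has been obtained before.

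Section~\ref{s2} gives the exact thermodynamics of the gas, and Section~\ref{s3} the effective equations. The theorems are proved in Section~\ref{s4} and applied there to the gases of \cite{YHL}. Section~\ref{s5} discusses their scope. The Appendices contain the trigonometric estimates and the proofs of geodesic completeness and of the uniqueness of the bounce. We set $\hbar=c=k_B=1$.

\section{Modified dispersion relations and deformed statistical mechanics}\label{s2}

\subsection{Modified dispersion relations}

A deformed gas is specified by a dispersion relation $E(k)$ and a phase space measure $d^3x\,d^3k/f(k)$. Its thermodynamics depends only on the number of modes per unit volume with energy at most $E$,
\be
N(E)=\frac1{\pi^2}\int_{E(k)\le E}\frac{k^2dk}{f(k)} .
\ee
We assume throughout that $N\not\equiv0$, that $\int_0^1N\,dE/E<\infty$, and that $N$ grows more slowly than every exponential. These conditions say that the partition function exists at all temperatures. The three models of \cite{YHL} are
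\begin{align}
&\text{(1)}\quad E=k(1+\lambda E), && f=1, && k<1/\lambda,\nonumber\\
&\text{(2)}\quad E=k\sqrt{1-2\beta k^2}, && f=(1+\beta k^2)^3, && k\le 1/(2\sqrt\beta),\\
&\text{(3)}\quad E=k(1-\alpha k), && f=1-2\alpha k+4\alpha^2k^2, && k\le 1/(2\alpha).\nonumber
\end{align}

\subsection{Deformed quantum statistical mechanics}

The pressure $p=T\,\partial_V\ln Z$ and the energy density are
\be\label{p}
p=-T\int\ln\left(1-e^{-E/T}\right)dN=\int_0^\infty\frac{N(E)\,dE}{e^{E/T}-1},\qquad
\rho=\int\frac{E\,dN}{e^{E/T}-1},
\ee
and the entropy density is $s=dp/dT=(\rho+p)/T$. Both $\rho$ and $s$ increase smoothly from $0$ to $\infty$ with $T$, and $ds/d\rho=1/T$. Hence $s(\rho)$ is increasing and concave, with $s(0)=0$. At fixed $\rho$, the $T$-derivative of $[\rho+p(T)]/T$ is $[\rho(T)-\rho]/T^2$, so
\be\label{Leg}
s(\rho)=\min_{T>0}\frac{\rho+p(T)}{T}.
\ee

\begin{lemma}\label{L1}
$s(\rho)^2/\rho\to0$ as $\rho\to\infty$ if and only if $N(E)/E\to0$ as $E\to\infty$.
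\end{lemma}

\begin{proof}
Suppose $N(E)\le\varepsilon E$ for $E\ge E_1$. Split the second integral in (\ref{p}) at $E_1$, and use $e^x-1\ge x$ in the lower part. This gives $p\le C_\varepsilon T+2\varepsilon T^2$, and (\ref{Leg}) gives $s\le C_\varepsilon+2\sqrt{2\varepsilon\rho}$.

Conversely, if $s\le C_\varepsilon+2\sqrt{\varepsilon\rho}$, then $p=Ts-\rho\le C_\varepsilon T+\varepsilon T^2$. Since $N$ is nondecreasing, we also have $p\ge TN(T)\int_1^\infty dx/(e^x-1)$. In both directions $\varepsilon$ is arbitrary.
\end{proof}

\subsubsection{Gases with a finite density of modes}

Suppose that $\nu=N(\infty)$ is finite and that $\ln E$ is integrable with respect to $dN$. Define
\be
\ln E_*=\frac1\nu\int\ln E\,dN,\qquad \rho_*=\nu E_* .
\ee
We have $-\ln x\le-\ln(1-e^{-x})\le-\ln x+\ln(1+x)$. Inserting these bounds in (\ref{Leg}), and choosing $T=\rho/\nu$ for the upper one, we obtain
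\be\label{slog}
0\le s(\rho)-\nu\left(1+\ln\frac{\rho}{\rho_*}\right)\le\int\ln\left(1+\frac{\nu E}{\rho}\right)dN .
\ee
The right side tends to zero as $\rho\to\infty$. At high temperature, therefore,
\be\label{wlog}
\rho\sim\nu T,\qquad p\sim\nu T\ln\frac{T}{E_*},\qquad w\sim\ln\frac{\rho}{\rho_*}.
\ee

Removing modes lowers $p(T)$, and hence $s(\rho)$. Applying (\ref{slog}) to the modes below a fixed energy shows that \emph{every} gas has $s(\rho)\ge {\rm const}\times\ln\rho$ at large $\rho$. Thus $\ln^2\!\rho/\rho$ is the fastest possible decay of $s^2/\rho$.

\section{Loop Quantum Cosmology of the deformed radiation gas: the anisotropic equations}\label{s3}

\subsection{The effective Hamiltonian in dimensionless form}

The diagonal class A metrics are $-dt^2+\sum a_i^2(\omega^i)^2$, with $d\omega^i=-\sigma_i\,\omega^j\wedge\omega^k$ and $\sigma_i\in\{0,\pm1\}$. Here $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. They comprise the Bianchi types I, II, VI$_0$, VII$_0$, VIII and IX. With $\gamma$ the Barbero--Immirzi parameter and $\Delta$ the area gap, we use the variables of \cite{YHL},
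\be
\rho_{max}=\frac{3}{8\pi G\gamma^2\Delta},\qquad \tau=\frac{t}{\gamma\sqrt\Delta},\qquad r=\frac{\rho}{\rho_{max}},\qquad P=\frac{p}{\rho_{max}} .
\ee
A dot denotes $d/d\tau$. We put $V=a_1a_2a_3$, $h_i=\dot a_i/a_i$ and $h=\dot V/3V$. The gas is at rest in the homogeneous slices. Energy conservation, $\dot r=-3h(r+P)$, is equivalent to the constancy of $S=sV$, so $r$ is a smooth function of $V$. We write $s_{max}=s(\rho_{max})$.

With $n_i=\gamma\sqrt\Delta\,\sigma_ia_i/(a_ja_k)$, the spatial curvature enters through
\be
U=-\frac{\gamma^2\Delta}{6}\,{}^{(3)}\!R=\frac1{12}\Big(\sum_i n_i^2-2\sum_{i<j}n_in_j\Big)=W-\kappa .
\ee
Here $\kappa=\frac14(n_1n_2n_3)^{2/3}\propto V^{-2/3}$ in type IX, where we take all $\sigma_i=1$, and $\kappa=0$ otherwise. The remainder $W$, which we call the anisotropic curvature, is nonnegative. In type IX it is Misner's potential \cite{Misner}, and $W\ge0$ follows from Schur's inequality for the numbers $n_i^{2/3}$ and the inequality of the means. In the other types we may arrange $n_1,n_2\ge0\ge n_3$, and then $12W=(n_1-n_2)^2+n_3^2-2n_3(n_1+n_2)\ge0$.

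We use the effective dynamics of the ``K'' quantization without inverse triad corrections \cite{AWE,SWE}, as in \cite{WE,BMSS}. Its Hamiltonian is that of loop quantized Bianchi I plus the classical curvature potential. It was derived for types I, II and IX, and we adopt the same form for the remaining types.

Let $b_i=-\bar\mu_i\gamma K_i$ be the holonomy angles, where $K_i$ are the extrinsic curvature variables and $\bar\mu_i=\sqrt\Delta/a_i$. The sign is chosen so that $b_i\simeq-h_i$ in the classical regime. The motion is generated by
\be\label{Ham}
\mathcal H=3V(r+U-F)=0,\qquad F=\frac13\sum_{i<j}\sin b_i\sin b_j ,
\ee
with coordinates $x_i=\ln(a_ja_k)$ and conjugate momenta $Vb_i$. Writing $F_i=\partial F/\partial b_i$, Hamilton's equations give $\dot x_i=-3F_i$ and
\begin{align}
h_i&=-\tfrac12\left[\sin(b_j+b_k)+\sin(b_i-b_j)+\sin(b_i-b_k)\right],\label{hi}\\
\dot b_i&=\tfrac32\Big[r+P+\sum_l(b_i-b_l)F_l\Big]-3\,\frac{\partial U}{\partial x_i}.\label{bi}
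\end{align}
The $h_i$ are bounded, and the right side of (\ref{bi}) grows at most linearly in the $b_i$. Every solution therefore exists for all $\tau$ (compare \cite{Singh,SS}).

\subsection{The modified Friedmann and Raychaudhuri equations}

We separate the mean angle from the anisotropic part by defining
\be
b=\frac13\sum b_i,\quad \delta_i=b_i-b,\quad d^2=\sum\delta_i^2,\quad X=\sin^2b-F,\quad Y=-\sum\delta_iF_i .
\ee
Regard $X$ as a function of $b$ and $\delta_i$, and let $X_b=\partial X/\partial b$. Then $Y=\sum\delta_i\,\partial X/\partial\delta_i$. Averaging the equations of motion over $i$ and using the constraint, we find
\begin{align}
h&=-\tfrac12\sin2b+\tfrac12X_b,\label{h}\\
\dot b&=\tfrac32(r+P+Y)+W-\kappa=F+\tfrac12(r+3P)+\tfrac32Y,\label{b}\\
\dot\delta_i&=-3h\delta_i-3\,\partial U/\partial x_i-U .\label{delta}
\end{align}

Two exact identities will be needed. Put $u_{ij}=(b_i-b_j)/2$ and $v_{ij}=(b_i+b_j)/2$. Then
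\begin{align*}
3F&=\cos^2u_{ij}-\cos^2v_{ij}+2\sin b_k\sin v_{ij}\cos u_{ij},\\
3(F_j-F_i)&=2\sin u_{ij}\,(\cos u_{ij}+\sin b_k\sin v_{ij}).
\end{align*}
Eliminating $\sin b_k\sin v_{ij}$ gives
\be\label{hij}
h_j-h_i=3(F_j-F_i)=\tan u_{ij}\left(3F+\cos^2u_{ij}+\cos^2v_{ij}\right).
\ee
Since $Y=\frac13\sum_{i<j}(b_i-b_j)(F_j-F_i)$, we arrive at the first identity,
\be\label{Y}
Y=\frac29\sum_{i<j}u_{ij}\tan u_{ij}\left(3F+\cos^2u_{ij}+\cos^2v_{ij}\right).
\ee

Next write $\sum_{i<j}e^{2{\rm i}v_{ij}}=\zeta e^{2{\rm i}\phi}$ with $0\le\zeta\le3$. We have
\be\label{zeta}
\zeta^2=1+8\prod_{i<j}\cos u_{ij},\qquad F=\frac{\zeta^2-3}{12}-\frac\zeta6\cos2\phi,\qquad h=-\frac\zeta6\sin2\phi .
\ee
Eliminating $\phi$ gives the second identity,
\be\label{Fried}
h^2=(F_+-F)(F-F_-),\qquad F_\pm=\frac{(\zeta\mp1)(\zeta\pm3)}{12}.
\ee
In type I, where $F=r$, this is the Friedmann equation of Linsefors and Barrau \cite{LB}. Because $F_-\le0$, at any zero of $h$ with $F>0$ we have
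\be\label{zero}
F=F_+,\qquad \cos2\phi=-1,\qquad \dot h=\zeta\dot\phi/3 .
\ee

Our measure of anisotropy is
\be\label{A}
\cA=X+W=\sin^2b-r+\kappa .
\ee
Let $m=1+\sin^2b$. For small $d$, Appendix~\ref{aA} gives $X=\frac16md^2[1+O(d)]$. By (\ref{hij}), the shear energy $\frac16\sum(h_i-h)^2$ equals $mX[1+O(d)]$. Thus $\cA$ controls both the shear and the anisotropic curvature, in units of $\rho_{max}$.

\section{Cosmological evolution of the anisotropic models with deformed radiation gas}\label{s4}

In the flat isotropic case, Eqs.~(\ref{Ham}) and (\ref{b}) are solved for every gas by
\be\label{iso}
r=\sin^2b,\qquad V=\frac{S}{s(\rho_{max}\sin^2b)},\qquad \tau=\frac{2\rho_{max}}{3}\int\frac{db}{Ts},\qquad 0<b<\pi ,
\ee
with a single bounce at $b=\pi/2$. The main point of what follows is that $b$ remains a good clock in the anisotropic models. A subscript $0$ denotes initial values.

\subsection{The bounce for arbitrary anisotropy}

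Consider the region
\be
\cD=\{\,F>0,\quad |b_i-b_j|<\pi,\quad 0<b<\pi\,\}.
\ee
Since $P>0$, the product $rV$ decreases with $V$. In type IX there is therefore a unique volume $V_*$ at which $r=\kappa$, and $r>\kappa$ for $V<V_*$. In the other types we set $V_*=\infty$. In all cases $F=r-\kappa+W>0$ when $V<V_*$. Hence $\cD$ contains all classically contracting states (small $b_i$, with $b>0$) that have $V<V_*$.

\begin{theorem}\label{T1}
Take any gas, any class A type, and initial data in $\cD$ with $V_0<V_*$. Let $I$ be the maximal interval around $\tau_0$ on which $V<V_*$.
\begin{enumerate}
\item[(a)] On $I$ the solution stays in $\cD$ and $b$ increases strictly. The volume attains a positive minimum, and tends to $V_*$ at both ends of $I$.
\item[(b)] Outside type IX we have $I=\mathbb R$ and $V\ge S/s_{max}$. All three $b_i$ tend to $0$ in the past and to $\pi$ in the future, and the spacetime is timelike and null geodesically complete.
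\item[(c)] In type I, $h$ has exactly one zero.
\end{enumerate}
\end{theorem}

\begin{proof}
We first check that $F\le0$ on the whole boundary of $\cD$. If $|b_i-b_j|=\pi$, then $3F=-\sin^2b_i$. If $b=0$ or $b=\pi$, then $F=-X\le0$ by (\ref{Xglobal}). As $F>0$ on $I$, the solution stays in $\cD$.

In $\cD$ every term of (\ref{Y}) is nonnegative. Equation (\ref{b}) then gives
\be\label{mono}
\dot b\ge F+\frac r2+\frac32Y>\frac r2,\qquad \int_Ir\,d\tau\le2\pi .
\ee
In type IX, $r\ge r(V_*)>0$ on $I$. So $I$ is bounded, and $V=V_*$ at both endpoints.

In the other types $I=\mathbb R$. Suppose $V$ stayed bounded along a sequence of times tending to $+\infty$ or $-\infty$. Since $|\dot V/V|\le3/2$, the density would be bounded below on infinitely many disjoint unit intervals, contradicting (\ref{mono}). Hence $V\to\infty$ at both ends. In either case $V$ has an interior minimum, which proves (a).

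Outside type IX, $r\le F\le1$, and so $V\ge S/s_{max}$. The remaining statements of (b) are proved in Appendix~\ref{aB}.

In type I, (\ref{delta}) gives $\dot\delta_i=0$ at a zero of $h$, so $\dot\phi=\dot b>0$ there. By (\ref{zero}), every zero of $h$ is an upward crossing. This proves (c).
\end{proof}

For this matter content, part (b) proves the shift of the angles by $\pi$ that was seen numerically in \cite{LB}. It also shows that nonpositive scalar curvature cannot drive a classical Universe into the nonclassical regions found there.

\subsection{The entropy bound on shear and curvature}

In general relativity, $V^2$ times the anisotropy energy does not increase during contraction, a fact that goes back to Misner \cite{Misner}. We now find the form this law takes in the quantum regime.

Differentiate (\ref{A}), using $\dot r=-3h(r+P)$, $\dot\kappa=-2h\kappa$ and $\sin2b=X_b-2h$. When the first form of (\ref{b}) is inserted in the term $-2h\dot b$, the matter terms cancel and we are left with
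\be\label{Adot}
\dot\cA=X_b\,\dot b-h\,(3Y+2W).
\ee
This equation is exact, and it contains no derivatives of the curvature potential. Individual reflections off the potential walls therefore need not be followed.

For $d\le1/10$ and $0<b<\pi$, Appendix~\ref{aA} derives from it the estimates
\begin{align}
&d^2\le6.3\,\cA,\qquad \dot b\ge\sin^2b+\frac{d^2}4,\qquad |h+\sin b\cos b|\le\min\Big(\frac{d^2}{10},\frac{d\,\dot b}{3}\Big),\label{E0}\\
&\dot\cA+6h\cA\le\left(\dot m/m+10\,d\,\dot b\right)\cA\qquad (b\le\pi/2),\label{E1}\\
&\dot\cA+2h\cA\le10\,d\,\dot b\,\cA\qquad (b\ge\pi/2).\label{E2}
\end{align}
The error terms in (\ref{E1}) and (\ref{E2}) are proportional to $\dot b$. Their integrals are thus bounded independently of how long the contraction lasts.

\begin{theorem}\label{T2}
Take any gas and any class A type. Let $0<b_0\le\pi/2$, $d_0\le1/10$, $\rho_0\le\rho_{max}$, and
\be\label{eta}
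\eta\equiv\cA_0\left(\frac{s_{max}}{s_0}\right)^2+\kappa_0\left(\frac{s_{max}}{s_0}\right)^{2/3}\le10^{-6}.
\ee
Then $b$ increases through every value in $[b_0,\pi)$, and the following hold.
\begin{enumerate}
\item[(a)] For $b_0\le b\le\pi/2$,
\be\label{main}
\cA\le e^{80\sqrt\eta}\,(1+\sin^2b)\left(\frac{s}{s_0}\right)^2\cA_0 .
\ee
\item[(b)] For $b_0\le b<\pi$,
\be\label{close}
\cA\le3\eta,\qquad |r-\sin^2b|\le3\eta,\qquad |h+\sin b\cos b|\le3\eta .
\ee
In particular $h$ passes from negative to positive values while $b\in[\pi/4,3\pi/4]$, and $|r-1|\le4\eta$ at its zeros in this range.
\item[(c)] There is an absolute constant $c_0>0$ such that, if also $V_0<V_*$ and $\eta+(s_{max}/s_0)^2\sum n_{i0}^2\le c_0$, then $h$ has at most one zero in $I$ after $\tau_0$.
\end{enumerate}
\end{theorem}

The ratio $\cA_0/r_0$ is not required to be small, so the initial state may be dominated by shear and curvature.

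\begin{proof}
Consider an interval starting at $\tau_0$ on which $b<\pi$ and $d\le d_*\le1/10$.

We first bound $y=s/s_{max}$. Since $V_0/V=s/s_0$, we have $\kappa\le\eta y^{2/3}$. Also $r\le1+\kappa$ by (\ref{A}). If $y>1$, concavity of $s(\rho)$ gives $y\le r\le1+\eta y$. Hence $y\le1/(1-\eta)$ and $\kappa\le2\eta$ throughout the interval.

Integrating (\ref{E1}) gives, for $b\le\pi/2$,
\be\label{int1}
\cA\le e^{5\pi d_*}\,m\,(s/s_0)^2\cA_0\le2.001\,\eta\,e^{5\pi d_*}.
\ee
For $b\ge\pi/2$, (\ref{E2}) shows that $V^{2/3}\cA$ grows by at most a factor $e^{5\pi d_*}$. In this range $h\ge-d_*\dot b/3$ by (\ref{E0}), so $V^{2/3}$ falls by at most a factor $e^{\pi d_*/3}$. On the whole interval, therefore,
\be\label{boot}
\cA\le2.001\,\eta\,e^{33d_*},\qquad d^2\le12.7\,\eta\,e^{33d_*}.
\ee

With $d_*=1/10$ this gives $d<0.019$. By continuity $d$ cannot reach $1/10$, so the estimates hold as long as $b<\pi$. Since $\dot b\ge\sin^2b$, every value in $[b_0,\pi)$ is attained. Using (\ref{boot}) again with $d_*=0.019$ gives $d\le5\sqrt\eta$.

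Finally take $d_*=5\sqrt\eta$. Then (\ref{int1}) gives (a), and (\ref{boot}) gives $\cA\le3\eta$. The other statements in (b) follow from (\ref{A}) and (\ref{E0}). Part (c) is proved in Appendix~\ref{aC}.
\end{proof}

\paragraph*{Dissipation.} Parts (a) and (b) do not require adiabatic evolution. Suppose that the mean pressure is nonnegative, that $S$ does not decrease, and that $S/V$ does not exceed its equilibrium value $s(\rho)$. Then $V_0/V\le s(\rho)/s_0$ with $s_0=S_0/V_0$, which is all the proof needs.

A traceless diagonal stress leaves (\ref{b}) unchanged. If it heats the gas at a rate $\Gamma\ge0$, as shear viscosity does, it adds $\Gamma$ to $\dot r$ and $-\Gamma$ to (\ref{Adot}). The bounds thus remain valid for as long as the dissipative solution exists.

\subsection{The criterion for an isotropic bounce}

Fix classical contracting data: scale factors $a_i$, directional Hubble rates $H_i$ with negative sum, and a positive density satisfying the Einstein constraint. For each large $\rho_{max}$, define LQC data with the same $a_i$, with $b_i=-\gamma\sqrt\Delta\,H_i$, and with $\rho_0$ determined by (\ref{Ham}).

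We let $\rho_{max}\to\infty$ at fixed $G$ and for a fixed gas. Then $\rho_0$ tends to the classical density. The limit describes a quantum gravity scale far above both the initial density and the deformation scale.

\begin{theorem}\label{T3}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] $N(E)/E\to0$ as $E\to\infty$.
\item[(ii)] For all classical contracting data of every class A type, the solution bounces for large $\rho_{max}$, with $r\to1$ at the bounce and $\cA\to0$ uniformly over $b_0\le b<\pi$.
\item[(iii)] For one set of Bianchi I data with nonzero shear, $r\to1$ at the bounce.
\end{enumerate}
When they hold, $\sup\cA=O(s_{max}^2/\rho_{max})$. In type I the value at the bounce is
\be\label{sharp}
\cA_B=[2+o(1)]\,(s_{max}/s_0)^2\cA_0 ,
\ee
so this rate and the leading constant in (\ref{main}) are optimal.
\end{theorem}

\begin{proof}
The quantities $b_0^2$, $d_0^2$, $\cA_0$ and $\kappa_0$ are $O(1/\rho_{max})$, while $s_0$ has a positive limit. Hence $\eta=O(s_{max}^2/\rho_{max})$. If (i) holds, then $\eta\to0$ by Lemma~\ref{L1}, and Theorem~\ref{T2} gives (ii) with the stated rate. Clearly (ii) implies (iii).

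Assume (iii). At the unique bounce $r_B=F_+$, by (\ref{zero}). Thus $\zeta\to3$, and (\ref{zeta}) gives $d_B\to0$. In type I, (\ref{delta}) shows that $Vd$ is constant, so $d_B=d_0s_B/s_0$. Concavity of $s(\rho)$ gives $r_Bs_{max}\le s_B\le s_{max}$. Therefore
\be
d_B=[1+o(1)]\,d_0\,s_{max}/s_0 .
\ee
Now $d_0$ is a nonzero constant times $\rho_{max}^{-1/2}$. It follows that $s_{max}^2/\rho_{max}\to0$, and Lemma~\ref{L1} gives (i).

Finally, $m\to1$ initially and $m\to2$ at the bounce. Hence $\cA_0\sim d_0^2/6$ and $\cA_B\sim d_B^2/3$, which proves (\ref{sharp}).
\end{proof}

Under (i), the smallness condition in Theorem~\ref{T2}(c) also holds for large $\rho_{max}$. The bounce is then unique (within $I$, for type IX data with $V_0<V_*$).

As an example, $N\propto E^q$ gives $s^2/\rho\propto\rho^{(q-1)/(q+1)}$. Ordinary radiation, with $q=3$, fails the criterion. So does the borderline case $q=1$.

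\subsection{LQC implications of the three dispersion relations}

All three gases of \cite{YHL} have a finite density of modes. By (\ref{slog}) and Theorem~\ref{T3}, they isotropize the bounce at the rate $\ln^2\!\rho_{max}/\rho_{max}$, which no gas can improve on.

For a bound at finite $\rho_{max}$, start the evolution at $\rho_0=\rho_*\le\rho_{max}$, where $s_0\ge\nu$. Let $\Omega_0=(\cA_0+\kappa_0)/r_0$ be the initial ratio of shear and curvature to radiation. Then
\be\label{etaphys}
\eta\le\Omega_0\,\frac{\rho_*}{\rho_{max}}\left(\frac{s_{max}}{\nu}\right)^2,
\ee
with $s_{max}/\nu\simeq1+\ln(\rho_{max}/\rho_*)$ up to the error given in (\ref{slog}).

\subsubsection{The dispersion relation $E=k(1+\lambda E)$}

Here $\nu=1/(3\pi^2\lambda^3)$ and
\be
\ln(\lambda E_*)=\int_0^13y^2\ln\frac{y}{1-y}\,dy=\frac32 .
\ee
Equation (\ref{wlog}) thus reproduces the high temperature pressure of \cite{YHL}. By (\ref{iso}), the bounce exists for every $\lambda>0$. The restriction $\lambda\lesssim10^{-21}\,{\rm GeV}^{-1}$ obtained in \cite{YHL} comes from truncating the low temperature series. For $\lambda$ near the Planck length, $\rho_*$ is comparable to $\rho_{max}$, and little suppression of the anisotropy is gained.

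\subsubsection{The dispersion relations $E=k\sqrt{1-2\beta k^2}$ and $E=k(1-\alpha k)$}

The mode densities of models (2) and (3) are given by
\begin{align}
\pi^2\beta^{3/2}\nu&=\int_0^{1/2}\frac{y^2dy}{(1+y^2)^3}=\frac18\left(\arctan\frac12-\frac6{25}\right)\simeq0.027956,\\
\pi^2\alpha^{3}\nu&=\int_0^{1/2}\frac{y^2dy}{1-2y+4y^2}=\frac18\left(1-\frac{\pi}{3\sqrt3}\right)\simeq0.049425 .
\end{align}
These are the exact values of the coefficients fitted to the energy density in \cite{YHL}.

The pressure, however, differs. The photon energy is bounded by $E_m=1/\sqrt{8\beta}$ and $E_m=1/(4\alpha)$ respectively, so (\ref{p}) reads
\be
p=\int_0^{E_m}\frac{N(E)\,dE}{e^{E/T}-1}-\nu T\ln\left(1-e^{-E_m/T}\right).
\ee
The first term is $O(T)$, while the second grows as $\nu T\ln T$. Reference \cite{YHL} starts from the same partition function, but discards the remainder of an integration by parts, which contains the second term. This leads there to the constant values $w\simeq0.19$ and $w\simeq0.13$.

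A pressure proportional to $T$ is incompatible with $T\,dp/dT=\rho+p$. Together with energy conservation, it would also give $dS/dV\simeq s-\nu(1+w)>0$ at high temperature, so that the entropy would fall during contraction. The term must therefore be kept.

To estimate $E_*$, note that $E/k$ decreases with $k$ in both models. Hence $E\ge E_mk/k_m$, where $k_m$ is the maximal momentum. The mean of $\ln(k_m/k)$ over the modes is at most $k_m^3/(9\pi^2\nu\min f)$, which is below $1/2$ in both cases. Thus $e^{-1/2}E_m\le E_*\le E_m$.

We take the parameter values $(\pi^2\beta^2\rho_{max})^{-1}=4.45\times10^{-44}$ and $(\pi^2\alpha^4\rho_{max})^{-1}=5\times10^{-58}$ from \cite{YHL}. Equations (\ref{slog}), (\ref{wlog}) and (\ref{etaphys}) then give:
\begin{center}
\begin{tabular}{c|c|c|c|c}
model & $\rho_*/\rho_{max}$ & $w$ in \cite{YHL} & $w$ at $\rho_{max}$ & $\eta/\Omega_0$\\ \hline
(2) & $\le4.4\times10^{-46}$ & $0.19$ & $104$ to $105$ & $\le5\times10^{-42}$\\
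(3) & $\le6.2\times10^{-60}$ & $0.13$ & $136$ to $137$ & $\le1.2\times10^{-55}$
\end{tabular}
\end{center}
Theorem~\ref{T2} thus applies even when shear and curvature initially exceed the radiation density by factors of $10^{35}$ and $10^{48}$, respectively. With the constant values of $w$ used in \cite{YHL}, the relative shear would instead grow during the classical contraction.

\section{Discussions and final remarks}\label{s5}

The bounce of a Universe filled with deformed radiation depends neither on isotropy nor on the form of the deformation. It follows from the monotonicity of the mean holonomy angle, which rests on the identity (\ref{Y}).

Whether the bounce is isotropic does depend on the deformation, and only through the condition $N(E)=o(E)$. A gas with few high energy modes can store a given entropy in a smaller volume only at a large cost in energy. For model (2), the passage from $\rho_*$ to $\rho_{max}$ raises the density by $45$ orders of magnitude, while the volume shrinks by a factor of at most $106$. The anisotropy grows at most as $V^{-2}$, up to a factor close to two, and is left far behind. No scalar field or negative potential is needed.

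These conclusions have the following limits.
\begin{itemize}
\item They concern the effective equations for homogeneous, diagonal, untilted models. Inhomogeneities, other quantizations and the full quantum dynamics are not treated.
\item As in \cite{YHL}, the gas is taken to be ideal at temperatures far above the deformation scale. Dissipative stresses are allowed in Theorem~\ref{T2}(a,b), but stresses that feed the shear are not.
\item The function $N$ must count all bosonic species in equilibrium with the photons. One undeformed species restores $N\sim E^3$.
\item For gases with finitely many modes, $dp/d\rho$ exceeds one at high temperature. A fluid description of inhomogeneities would have to take account of the preferred frame of the dispersion relation.
\item The gas protects the Planck regime, but it does not erase the anisotropy. In adiabatic Bianchi I evolution $Vd$ is constant, so the shear returns when the Universe re-expands to its initial volume.
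\end{itemize}

A natural next question is whether an analogue of (\ref{Adot}), free of derivatives of the curvature potential, holds for inhomogeneous geometries.

\appendix

\section{Estimates for the anisotropy energy}\label{aA}

Since $b_i+b_j=2b-\delta_k$, we have $6X=Q_1-Q_2\cos2b+Q_3\sin2b$, where
\be
Q_1=\sum_{i<j}[1-\cos(\delta_i-\delta_j)],\quad Q_2=\sum(1-\cos\delta_i),\quad Q_3=\sum(\sin\delta_i-\delta_i).
\ee
The condition $\sum\delta_i=0$ implies
\be\label{sums}
\sum_{i<j}(\delta_i-\delta_j)^2=3d^2,\quad \sum_{i<j}(\delta_i-\delta_j)^4=\tfrac92d^4,\quad \sum\delta_i^4=\tfrac12d^4,\quad |\delta_i|\le\sqrt{\tfrac23}\,d .
\ee
Also $0\le Q_2\le d^2/2$ and $|Q_3|\le d^3/6$. If all $|b_i-b_j|\le\pi$, then $d\le\pi$, and $1-\cos x\ge2x^2/\pi^2$ gives $Q_1\ge6d^2/\pi^2$. In that case
\be\label{Xglobal}
6X\ge\left(\tfrac1{10}-|\sin2b|\right)d^2 .
\ee

Now let $d\le1/10$ and $z=|\sin b|$. We use the elementary inequalities
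\[
\left|1-\cos x-\tfrac{x^2}2\right|\le\tfrac{x^4}{24},\quad |x\sin x-2+2\cos x|\le\tfrac{x^4}{12},\quad |x\cos x-2\sin x+x|\le\tfrac{|x|^3}{6}.
\]
Together with (\ref{sums}) and $|\sin2b|\le2z$, they give
\begin{align}
\left|X-\tfrac16md^2\right|&\le\tfrac{5}{144}d^4+\tfrac1{18}zd^3\le\tfrac1{14}d^3(d+z),\label{t1}\\
|Y-2X|&\le\tfrac{5}{72}d^4+\tfrac1{18}zd^3\le\tfrac1{14}d^3(d+z),\label{t2}\\
\left|X_b-\tfrac16d^2\sin2b\right|&\le\tfrac1{144}d^4+\tfrac1{18}d^3\le\tfrac1{14}d^3 .\label{t3}
\end{align}

\paragraph*{Proof of (\ref{E0}).} Since $d(d+z)\le0.11$, (\ref{t1}) yields $d^2\le6.3X\le6.3\cA$. By (\ref{b}) and (\ref{t2}),
\be
\dot b\ge z^2+2X-\tfrac32|Y-2X|\ge z^2+\tfrac14d^2 .
\ee
In particular $zd\le\dot b$ and $(d+z)^2\le5\dot b$.

Put $\xi=h+\frac12\sin2b=X_b/2$. From (\ref{t3}) we get $|\xi|\le d^2/10$, and also $|\xi|\le zd^2/6+d^3/28\le d\,\dot b/3$.

\paragraph*{Proof of (\ref{E1}) and (\ref{E2}).} Using $\dot m=\dot b\sin2b$, we can write (\ref{Adot}) in the two forms
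\begin{align}
\dot\cA+6h\cA&=(\dot m/m)X-2W\sin2b+4\xi W+R,\label{f1}\\
\dot\cA+2h\cA&=(\dot m/m)X+2X\sin2b-4\xi X+R,\label{f2}
\end{align}
where $R=(X_b-X\sin2b/m)\,\dot b-3h(Y-2X)$. Since $|h|\le z+d$, (\ref{t1})--(\ref{t3}) give
\be
|R|\le\frac{2.1}{14}d^3\dot b+\frac3{14}d^3(d+z)^2\le\frac{17.1}{14}d^3\dot b\le8\,d\,\dot b\,\cA .
\ee
The terms containing $\xi$ are at most $\frac43d\,\dot b\,\cA$ in absolute value. For $b\le\pi/2$ we have $\sin2b\ge0$ and $\dot m\ge0$, so (\ref{f1}) gives (\ref{E1}). For $b\ge\pi/2$ the first two terms on the right of (\ref{f2}) are nonpositive, which gives (\ref{E2}).

\section{Classical asymptotics and geodesic completeness}\label{aB}

We complete the proof of Theorem~\ref{T1}(b). The equations and the region $\cD$ are invariant under $\tau\to-\tau$, $b_i\to\pi-b_i$. It is therefore enough to consider $\tau\to-\infty$.

\paragraph*{The angle $b$ tends to zero.} Suppose not. By monotonicity, $b$ then stays in a compact subinterval of $(0,\pi)$ for $\tau\le\tau_0$. We claim that $|h|\le C\dot b$ there, for some constant $C$.

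Choose $d_1>0$ so small that $F$ is bounded away from zero on this subinterval when $d\le d_1$. For such $d$ the claim follows from (\ref{mono}).

For $d\ge d_1$, let $u$ be the middle one of the three numbers $|u_{ij}|$. The largest of them is at least $d/2$ and is the sum of the other two, so $d_1/4\le u<\pi/2$. In $\cD$ we have $1\le\zeta\le3$. Equations (\ref{Y}), (\ref{zeta}) and (\ref{Fried}) then give
\be
h^2\le\frac\zeta3F_+\le\frac{\zeta^2-1}{6}\le\frac43\cos^2u,\qquad Y\ge\frac29\,u\sin u\cos u .
\ee
Hence $|h|\le CY\le C\dot b$, as claimed.

Integrating the claim shows that $\ln V$ is bounded as $\tau\to-\infty$. This contradicts Theorem~\ref{T1}(a), so $b\to0$.

\paragraph*{Bounds on the directional rates.} In $\cD$ we have $X<\sin^2b$. For small $b$, (\ref{Xglobal}) then gives $d=O(b)$, so all $b_i\to0$. Next, (\ref{t1}) gives $d\le\sqrt6\,b+O(b^3)$, and therefore $|\delta_i|\le2b+O(b^3)$. By (\ref{hi}), $h_i=-b-\delta_i+O(b^3)$. Thus
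\be\label{Kasner}
h=-b+O(b^3),\qquad -3b-O(b^3)\le h_i\le b+O(b^3).
\ee
These bounds hold at all points of $\cD$ with small $b$, with absolute constants.

\paragraph*{Geodesics.} At early times $\dot b\ge\sin^2b$, by (\ref{E0}). Hence $\cot b\ge|\tau|-C$, and $b\le1/|\tau|+O(\tau^{-2})$.

Along a causal geodesic with affine parameter $\ell$, the quantity $\mathcal E=|d\tau/d\ell|$ obeys
\be
\dot{\mathcal E}=-\mathcal E\sum h_i\,\mathsf v_i^2,
\ee
where $\mathsf v_i$ is the three-velocity in the orthonormal frame, and $\sum\mathsf v_i^2\le1$. The $h_i$ are bounded and the homogeneous slices are complete, so the geodesic extends to all $\tau$.

By (\ref{Kasner}), $d\ln\mathcal E/d|\tau|\le1/|\tau|+O(\tau^{-2})$, which gives $\mathcal E\le C|\tau|$. The affine length $\int d\tau/\mathcal E$ therefore diverges.

\section{Uniqueness of the bounce}\label{aC}

We prove Theorem~\ref{T2}(c). Here $C$ denotes absolute constants, and $n^2=\sum n_i^2$. On $I$ the solution lies in $\cD$, and $d\le5\sqrt\eta$ after $\tau_0$.

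At a zero of $h$, (\ref{zero}) gives $\sin^2b\ge F=F_+>1/2$. Thus $b<3\pi/4$ and $\dot b>1/2$ there. Moreover
\be
\phi=b-\tfrac12\arctan\frac{Q_3}{3-Q_2},
\ee
and the gradient of the last term with respect to the $\delta_i$ is $O(d^2)$. At $h=0$, (\ref{delta}) gives $|\dot\delta_i|\le Cn^2$. Consequently
\be\label{phidot}
\dot\phi\ge\tfrac12-C\eta\,n^2 .
\ee

It remains to bound $n^2=12U+2\sum_{i<j}n_in_j$. We have $U\le\cA\le3\eta$, and $n_in_j$ is a constant multiple of $a_k^{-2}$.

For $b\le3\pi/4$ we have $h_k-3h\ge-C\dot b$. For small $b$ this follows from (\ref{Kasner}) and $\dot b\ge\sin^2b$. For the remaining $b$ it holds because the $h_k$ are bounded and $\dot b$ is bounded below. Integrating, we find $a_k/V\ge C^{-1}a_{k0}/V_0$. Since $V_0/V\le2s_{max}/s_0$, it follows that
\be
n^2\le C\left[\eta+n_0^2\,(s_{max}/s_0)^2\right]\le Cc_0 .
\ee
For small $c_0$, (\ref{zero}) and (\ref{phidot}) give $\dot h>0$ at every zero of $h$. Hence there is at most one.

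\end{document}
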